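\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[british]{babel}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\Mod}{R\text-\mathbf{Mod}}
\newcommand{\limone}{\operatorname{lim}^1}
\DeclareMathOperator*{\colim}{colim}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}
\title{Exactness axioms and the Mittag-Leffler theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roos asserted in 1961 that $\limone$ vanishes on towers of epimorphisms in any abelian category with exact products. Neeman found a counterexample, and Roos then repaired the statement by assuming a set of generators. This leaves open whether a further exactness axiom, such as AB5, would repair it equally well. We show that it would not: the statement fails in an abelian category which satisfies AB4*, AB5 and AB6, and is even algebraically exact. We also determine how many products must be exact when there are generators. Countable products are not enough, even in a locally finitely presentable Grothendieck category.
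\end{abstract}
\maketitle

\section{Introduction}

In the papers~\cite{Roos61,Neeman,Roos06} one may follow the history of the Mittag-Leffler theorem for abelian categories. A tower $A_0 \leftarrow A_1 \leftarrow \cdots$ will be called \emph{Mittag-Leffler} if its transition maps $f$ are epimorphisms. Its limit $\lim A$ and derived limit $\limone A$ are the kernel and cokernel of
\[
d \colon \textstyle\prod_n A_n \to \prod_n A_n, \qquad d(a)_n = a_n - f(a_{n+1}),
\]
and the theorem in question says that $\limone A = 0$ for every Mittag-Leffler tower. Roos stated it in~\cite{Roos61} for all abelian categories with exact products. Forty years later, Neeman gave a counterexample~\cite{Neeman}, of which Deligne gave a second account in an appendix. Roos then proved in~\cite{Roos06} that the statement is correct if the category also has coproducts and a set of generators.

So the theorem holds in a Grothendieck category with exact products, and of the two defining features of a Grothendieck category, the generators suffice. The question is whether the other feature, exactness of filtered colimits, suffices too. More generally, can the hypothesis on size be traded for hypotheses on exactness? Those available from Grothendieck's list~\cite{Tohoku} are the first three of the following, and all four hold in module categories:
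\begin{enumerate}[({A}1)]
\item Small products exist and are exact (AB4*);
\item Small colimits exist, and filtered colimits are exact (AB5);
\item Small intersections of subobjects distribute over directed joins (AB6);
\item Filtered colimits distribute over small products.
\end{enumerate}

Neeman's example does not decide the matter. It is the opposite of a locally presentable category with enough projectives. If $P$ is a non-zero projective of such a category and $I$ is large, then the diagonal $P \to P^I$ does not lift along $\bigoplus_I P \to P^I$, since a lifting would factor through a proper subcoproduct. This last map is therefore not epimorphic, and so (A2) fails in the opposite category. We know of no earlier result, positive or negative, for categories satisfying both (A1) and (A2) but lacking generators.

There is a precise sense in which (A1)--(A4) are all that one can ask for. Ad\'amek, Lawvere and Rosick\'y~\cite{ALR} call a category \emph{algebraically exact} if it has small limits and sifted colimits, and these obey every equation that they obey in all varieties of algebras. Garner proved in~\cite[Theorem 1.1]{Garner} that a category with these limits and colimits is algebraically exact if and only if it is Barr-exact, its filtered colimits commute with finite limits and distribute over small products, and its regular epimorphisms are closed under small products. An abelian category satisfying (A1)--(A4) is thus algebraically exact. Our main result is:

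\begin{Thm}\label{main}
There is a locally small, well-powered abelian category which satisfies \textup{(A1)--(A4)}, and so is algebraically exact, but which contains a Mittag-Leffler tower $K$ with $\limone K \neq 0$.
\end{Thm}

The only axioms of~\cite{Tohoku} that this category does not satisfy are AB5* and AB6*, each of which makes limits of towers exact outright. The question is therefore answered for every combination of Grothendieck's axioms.

A second question is raised by~\cite{Roos06}. The object $\limone A$ involves only countable products, whereas the hypothesis concerns all products. The following theorem says how many are needed. Here a class $\G$ is \emph{generating} if the maps from members of $\G$ to any given object are jointly epimorphic.

\begin{Thm}\label{sharp}
Let $\mu$ be an infinite cardinal.
\begin{enumerate}[\upshape(a)]
\item Let $\C$ be an abelian category in which products of at most $\mu^+$ objects exist and are exact, and let $A$ be a Mittag-Leffler tower in $\C$. If there is a generating class $\G$ with $|\C(G,A_n)| \leqslant \mu$ for all $G \in \G$ and all $n$, then $\limone A = 0$.
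\item This becomes false if $\mu^+$ is replaced by $\mu$, even when $\C$ is a locally finitely presentable Grothendieck category.
\end{enumerate}
\end{Thm}

Part (a) contains Roos's theorem, without the assumption of coproducts. Part (b), for $\mu = \aleph_0$, gives a Grothendieck category with exact countable products in which the Mittag-Leffler theorem fails.

Our method is that of~\cite{Garner}. One obtains exactness for limits of size below $\kappa$ from a site whose covering sieves are closed under intersections of size below $\kappa$, a criterion which goes back to~\cite{KL}, and one then lets $\kappa$ range over the regular cardinals. Garner uses such sites to verify the exactness of a given category; we use them to manufacture one.

We also owe ideas to two theorems of Jensen, for which see~\cite[Chapter~8]{Jech}. The first says that choice for families of bounded size does not imply dependent choice. Its proof uses well-founded trees as supports in a permutation model; our sites are linear versions of these trees, and Theorem~\ref{sharp}(b) is a close relative of this result. The second says that choice for all well-ordered families does imply dependent choice, and our proof of Theorem~\ref{sharp}(a) adapts its use of ranks. Theorem~\ref{main} shows that this second theorem has no counterpart for abelian categories.

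\section{The result}

We shall construct a site over which a certain tower can always be climbed one step further, but can never be climbed to the top. To make products of sheaves exact, we would like every small intersection of covering sieves to be covering. No small site can have both properties, since its category of sheaves has generators and Roos's theorem would apply. We therefore ask only for intersections of fewer than $\kappa$ sieves, and afterwards fit the resulting categories together as $\kappa$ grows.

It costs little to treat transfinite towers at the same time. For a limit ordinal $\theta$, a \emph{Mittag-Leffler $\theta$-tower} is an inverse system $(F_\xi)_{\xi<\theta}$ in which each $F_{\xi+1} \to F_\xi$ is epimorphic, and $F_\delta \to \lim_{\xi<\delta} F_\xi$ is invertible for each non-zero limit ordinal $\delta<\theta$. We fix a non-zero ring $R$ and an infinite regular cardinal $\lambda$; the theorems of the introduction need only $\lambda = \omega$. The bounded form of our result is as follows.

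\begin{Thm}\label{bounded}
For each regular $\kappa > \lambda$, there is a locally finitely presentable Grothendieck category $\A_\kappa$ which satisfies \textup{(A2)--(A4)}, in which products of fewer than $\kappa$ objects are exact, and such that:
\begin{enumerate}[\upshape(i)]
\item For every Mittag-Leffler $\theta$-tower $F$ with $\theta<\lambda$, the projections $\lim F \to F_\xi$ are epimorphic;
\item There is a Mittag-Leffler $\lambda$-tower $B$ with $B_1 \neq 0$ and $\lim B = 0$.
\end{enumerate}
\end{Thm}

We begin with the site. Write $R[X]$ for the free module on a set $X$. A \emph{scaffold} $T$ consists of pairwise disjoint sets $T_\xi$, for $\xi<\lambda$, together with linear maps $R[T_\xi] \to R[T_\eta]$, for $\eta<\xi$, which form an inverse system. The elements of $T_\xi$ are the \emph{nodes of level $\xi$}, and we also write $T$ for the set of all nodes. An \emph{embedding} of scaffolds is a level-preserving injection whose linear extension commutes with the transition maps.

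Let $\prec$ be the least transitive relation on $T$ such that $s \prec t$ whenever $s$ has non-zero coefficient in the image of $t$ under a transition map. By induction on levels, each node has fewer than $\lambda$ predecessors. A subset of $T$ is \emph{closed} if it contains all predecessors of its members. Closed subsets are scaffolds, with the restricted relation $\prec$, and the embeddings are precisely the isomorphisms onto closed subsets. A \emph{branch} is a $\prec$-increasing sequence of length $\lambda$. We write $\T$ for the category of scaffolds without branches and embeddings between them, and $\T_\kappa$ for the essentially small full subcategory of those with fewer than $\kappa$ nodes.

Suppose that we have a family of scaffolds, any two of which meet in a common closed subscaffold. Their union is then a scaffold in which each of them is closed: the images of a node are computed in any member of the family that contains it. In particular, given embeddings $T \to T^i$ for $i \in I$, we may arrange that they are inclusions and that distinct $T^i$ meet exactly in $T$, and then take the union. We call this the \emph{amalgam} of the family, and write $T' +_T T''$ for the amalgam of two embeddings.

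\begin{Prop}\label{amalgam}
The category $\T_\kappa$ is closed under amalgams of fewer than $\kappa$ embeddings, and under unions of chains of length less than $\lambda$.
\end{Prop}
\begin{proof}
The bounds on the number of nodes hold because $\kappa$ is regular. Suppose that an amalgam has a branch. This cannot lie in $T$, and so has a node $t$ that belongs to exactly one $T^i$. Any later node lies in some $T^j$, which is closed and hence contains $t$; so $j = i$. The earlier nodes lie in $T^i$ because $T^i$ is closed. Thus $T^i$ has a branch, a contradiction.

If the union of a chain of length less than $\lambda$ had a branch, then by regularity of $\lambda$ one member of the chain would contain $\lambda$ of its nodes, and would have a branch itself.
\end{proof}

We work covariantly, so that a \emph{presheaf} is a functor $\T_\kappa \to \Mod$, and a \emph{sieve} on $T$ is a collection of embeddings out of $T$ closed under postcomposition. Since any two embeddings out of $T$ have an amalgam, the non-empty sieves form a Grothendieck topology, the atomic topology. Let $\A_\kappa$ be its category of sheaves of $R$-modules. This is a Grothendieck category whose limits are computed pointwise. A map $F \to G$ in it is epimorphic exactly when each $y \in G(T)$ lifts to $F$ after applying some embedding $T \to T'$.

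\begin{Prop}\label{products}
Any intersection of fewer than $\kappa$ covering sieves is covering, and products of fewer than $\kappa$ objects are exact in $\A_\kappa$.
\end{Prop}
\begin{proof}
Choose an embedding $T \to T^i$ in each of the sieves. The embedding of $T$ into their amalgam lies in all of the sieves, and so the intersection is non-empty.

Now let $F_i \to G_i$ be fewer than $\kappa$ epimorphisms, and let $(y_i) \in \prod_i G_i(T)$. For each $i$, the embeddings along which $y_i$ lifts to $F_i$ form a covering sieve. Along any member of the intersection of these sieves, $(y_i)$ lifts to $\prod_i F_i$. So $\prod_i F_i \to \prod_i G_i$ is epimorphic.
\end{proof}

The remaining exactness properties come from the fact that here, as for the Schanuel topos, the sheaf condition involves only finite limits.

\begin{Prop}\label{sheaf}
A presheaf $F$ is a sheaf if and only if, for each embedding $f \colon T \to T'$, the diagram
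\begin{equation}\label{eq}\tag{$\ast$}
F(T) \longrightarrow F(T') \rightrightarrows F(T' +_T T')
\end{equation}
induced by $f$ and the two injections $i_1, i_2$ is an equaliser.
\end{Prop}
\begin{proof}
Call $x \in F(T')$ \emph{matching} for $f$ if $gx = hx$ for all embeddings $g,h \colon T' \to U$ with $gf = hf$. By~\cite[\S III.4, Lemma 2]{MM}, $F$ is a sheaf for the atomic topology if and only if, for every $f$, each matching element is the image of a unique element of $F(T)$. This condition and the one in the statement both imply that $F$ sends embeddings to injections, so we may assume that it does. It then suffices to show that $x$ is matching if and only if $i_1x = i_2x$.

One direction is immediate. For the other, suppose that $i_1 x = i_2 x$ and $gf = hf$. Form the amalgam $V = U +_T T'$ of $gf$ and $f$, with injections $u \colon U \to V$ and $v \colon T' \to V$. The embeddings $ug$ and $v$ agree on $T$, and their images meet only in the image of $T$. They therefore induce an embedding $T' +_T T' \to V$, and applying this to $i_1x = i_2x$ gives $ugx = vx$. In the same way $uhx = vx$. Since $F(u)$ is injective, $gx = hx$.
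\end{proof}

It follows that a pointwise filtered colimit of sheaves is a sheaf. Thus both limits and filtered colimits in $\A_\kappa$ are pointwise. Conditions (A2)--(A4) compare only these operations, and so are inherited from $\Mod$. Moreover, the sheaves $G_T$ which represent the evaluation functors,
\[
\A_\kappa(G_T, F) \cong F(T),
\]
are finitely presentable and generate $\A_\kappa$. To finish the proof of Theorem~\ref{bounded}, we must deal with the towers.

\begin{Prop}
The category $\A_\kappa$ has property \textup{(i)}.
\end{Prop}
\begin{proof}
Put $F_\theta = \lim F$, and let $\eta<\theta$ and $x \in F_\eta(T)$. We construct a chain $(T^\xi)_{\eta \leqslant \xi \leqslant \theta}$ in $\T_\kappa$ and compatible elements $x_\xi \in F_\xi(T^\xi)$, starting from $T^\eta = T$ and $x_\eta = x$.

At a successor stage we use that $F_{\xi+1} \to F_\xi$ is epimorphic. At a limit stage $\delta \leqslant \theta$, we let $T^\delta$ be the union of the earlier $T^\xi$, which lies in $\T_\kappa$ by Proposition~\ref{amalgam}. The images of the $x_\xi$ in the modules $F_\xi(T^\delta)$ form a compatible family, which defines $x_\delta \in F_\delta(T^\delta)$. Finally, $x_\theta$ is a lifting of $x$ along the embedding $T \to T^\theta$.
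\end{proof}

For (ii), we use the tower that is built into the scaffolds themselves. For $\xi \leqslant \lambda$, define a presheaf $B_\xi$ by
\[
B_\xi(T) = \lim_{\eta<\xi} R[T_\eta].
\]
Thus $B_0 = 0$ and $B_{\xi+1}(T) = R[T_\xi]$, while $B_\delta = \lim_{\xi<\delta} B_\xi$ for each limit ordinal $\delta \leqslant \lambda$.

\begin{Prop}
The $B_\xi$ for $\xi<\lambda$ form a Mittag-Leffler $\lambda$-tower in $\A_\kappa$, with $B_1 \neq 0$ and $\lim B = 0$.
\end{Prop}
\begin{proof}
If $T$ is closed in $T'$, then $B_\xi(T)$ is the submodule of $B_\xi(T')$ comprising those elements whose components involve only nodes of $T$. The two copies of $T'$ in $T' +_T T'$ meet exactly in $T$. Hence \eqref{eq} is an equaliser for $B_\xi$, which is therefore a sheaf. Evaluating at the scaffold with a single node, of level $0$, shows that $B_1 \neq 0$.

Let $x \in B_\xi(T)$ with $\xi<\lambda$. Adjoin to $T$ one new node $t$ of level $\xi$, whose images at the lower levels are the components of $x$, and leave the images of the old nodes unchanged. The result is a scaffold $T'$ in which $T$ is closed. It has no branch, since removing $t$ from a branch would leave a branch of $T$. Now $t \in B_{\xi+1}(T')$ is a lifting of $x$, and so $B_{\xi+1} \to B_\xi$ is epimorphic.

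It remains to show that $B_\lambda(T) = 0$. Suppose that $(x_\xi)_{\xi<\lambda}$ is a non-zero element. Then there is a $\xi_0$ such that $x_\xi \neq 0$ for all $\xi \geqslant \xi_0$. For such $\xi$, let $S_\xi \subset T_\xi$ be the finite, non-empty set of nodes with non-zero coefficient in $x_\xi$. If $\xi_0 \leqslant \eta<\xi$, then $x_\eta$ is the image of $x_\xi$, and so each $s \in S_\eta$ satisfies $s \prec t$ for some $t \in S_\xi$. Given finitely many levels, we may therefore work upwards from the lowest to choose a $\prec$-chain with one node in each of the corresponding sets $S_\xi$. By compactness of $\prod_{\xi \geqslant \xi_0} S_\xi$, there are nodes $t_\xi \in S_\xi$ with $t_\eta \prec t_\xi$ whenever $\xi_0 \leqslant \eta<\xi$. This is a branch of $T$, a contradiction.
\end{proof}

This proves Theorem~\ref{bounded}. We next remove the bound $\kappa$, by taking a union along left Kan extensions, much as in the definition of condensed sets in~\cite{Scholze}.

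For $F \in \A_\kappa$, let $F^\sharp \colon \T \to \Mod$ be the left Kan extension of $F$ along the inclusion $\T_\kappa \to \T$. As all maps of $\T$ are embeddings, this is given by
\[
F^\sharp(T) = \colim_{S} F(S),
\]
where $S$ ranges over the closed subsets of $T$ with fewer than $\kappa$ nodes. We call these the \emph{$\kappa$-closed} subsets. They form a $\kappa$-filtered poset.

\begin{Prop}\label{extend}
Let $\nu > \kappa$ be regular. Restricting $F^\sharp$ to $\T_\nu$ defines a fully faithful functor $J \colon \A_\kappa \to \A_\nu$, which preserves small colimits and limits of size less than $\kappa$. Its essential image is closed under subobjects.
\end{Prop}
\begin{proof}
Let $T$ be closed in $T' \in \T_\nu$, and let $S$ range over the $\kappa$-closed subsets of $T'$. Then the sets $S \cap T$ are cofinal among the $\kappa$-closed subsets of $T$, and the amalgams $S +_{S \cap T} S$ are cofinal among those of $T' +_T T'$. So the diagram \eqref{eq} for $JF$ and $T \to T'$ is the filtered colimit of the diagrams \eqref{eq} for $F$ and $S \cap T \to S$. It is therefore an equaliser, and $JF$ is a sheaf by Proposition~\ref{sheaf}.

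By the same proposition, restriction from $\T_\nu$ to $\T_\kappa$ preserves sheaves. On presheaves, left Kan extension along this full inclusion is fully faithful and left adjoint to restriction, and so the same is true of $J$. In particular $J$ preserves colimits. It preserves limits of size less than $\kappa$ because these are pointwise and commute with $\kappa$-filtered colimits of modules.

Finally, let $H \subset JF$ be a subsheaf and let $x \in H(T)$. As an element of $JF(T)$, it comes from $F(S)$ for some $\kappa$-closed $S \subset T$. Its two images in $JF(T +_S T)$ thus agree, and hence so do its two images in $H(T +_S T)$. Since $H$ is a sheaf, $x$ comes from $H(S)$. So $\colim_S H(S) \to H(T)$ is surjective, and it is injective because each $H(S) \to H(T)$ is. Hence $H \cong J(H|_{\T_\kappa})$.
\end{proof}

Let $\A$ be the category whose objects are the pairs $(\kappa,F)$, with $\kappa>\lambda$ regular and $F \in \A_\kappa$, and whose maps $(\kappa,F) \to (\nu,H)$ are the natural transformations $F^\sharp \to H^\sharp$. These correspond to the transformations $F \to H^\sharp|_{\T_\kappa}$, and so $\A$ is locally small. Kan extensions compose, so that $(JF)^\sharp \cong F^\sharp$. Thus $\A$ is an increasing union of full subcategories equivalent to the $\A_\kappa$, the inclusions between them being the functors $J$.

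\begin{Thm}\label{unbounded}
The category $\A$ is abelian and well-powered, satisfies \textup{(A1)--(A4)}, and has the properties \textup{(i)} and \textup{(ii)} of Theorem~\ref{bounded}.
\end{Thm}
\begin{proof}
Any small diagram in $\A$ lies in some $\A_\kappa$, and we may take $\kappa$ larger than the size of the diagram. By Proposition~\ref{extend}, its limit and colimit in $\A_\kappa$ remain such in every later $\A_\nu$, and hence in $\A$. So $\A$ is complete and cocomplete, and each inclusion $\A_\kappa \to \A$ preserves colimits and limits of size less than $\kappa$.

Each instance of the axioms for an abelian category, of (A1)--(A4), or of (i) involves only a set of objects, maps, limits and colimits. It may therefore be checked in $\A_\kappa$ for a sufficiently large $\kappa$, where it holds by Theorem~\ref{bounded}. The tower $B$ of $\A_{\lambda^+}$ witnesses (ii) in $\A$, because the limits involved have size at most $\lambda$. Finally, the subobjects in $\A$ of an object of $\A_\kappa$ lie in $\A_\kappa$ by Proposition~\ref{extend}, and so form a set.
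\end{proof}

Makkai's infinitary regular categories~\cite{Makkai} are required to satisfy conditions of the form (i). Theorem~\ref{unbounded} shows that the condition for a regular length $\lambda$ does not follow from algebraic exactness, even with the help of the conditions for all smaller lengths. We now specialise to $\lambda = \omega$.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{sharp}(b)]
Work either in $\A$ or in some $\A_\kappa$; in both cases countable products are exact. Let $K_n$ be the kernel of the epimorphism $B_{n+1} \to B_1$. Each $K_{n+1} \to K_n$ is a pullback of $B_{n+2} \to B_{n+1}$, so that $K$ is Mittag-Leffler. We have a short exact sequence of towers
\[
0 \to K_n \to B_{n+1} \to B_1 \to 0,
\]
the last of which is constant. Taking products and applying the snake lemma to $d$, we obtain an exact sequence
\[
0 = \lim B \to B_1 \to \limone K.
\]
Since $B_1 \neq 0$, also $\limone K \neq 0$. Together with Theorem~\ref{unbounded}, this proves Theorem~\ref{main}.

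For Theorem~\ref{sharp}(b), take $R = \mathbb F_2$ and $\kappa = \mu^+$. Products of at most $\mu$ objects are exact in $\A_\kappa$. For each generator $G_T$, the set $\A_\kappa(G_T,K_n) \cong K_n(T)$ is contained in $\mathbb F_2[T_n]$, and so has at most $\mu$ elements.
\end{proof}

It remains to prove Theorem~\ref{sharp}(a). The proof of Proposition~\ref{products} refined a family of covers by a single one. We now iterate this operation transfinitely, in the form that it takes in~\cite{Garner}: the fibre product of a family of epimorphisms onto $X$ is the pullback of their product along the diagonal of $X$, and so maps epimorphically onto $X$ whenever that product is epimorphic.

\begin{Prop}\label{rank}
Let $\C$ be an abelian category in which products of at most $\mu^+$ objects exist and are exact, and let $\G$ be a generating class. Let $D$ be a Mittag-Leffler tower such that each map $G \to D_0$ with $G \in \G$ has at most $\mu$ liftings to each $D_n$. Then $\lim D \to D_0$ is epimorphic.
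\end{Prop}
\begin{proof}
We define epimorphisms $q^\alpha_n \colon Q^\alpha_n \to D_n$, for all $n$ at once, by recursion on $\alpha \leqslant \mu^+$. Let $q^0_n$ be the identity. For $\alpha>0$, let $q^\alpha_n$ be the fibre product over $D_n$ of the epimorphisms
\[
Q^\beta_{n+1} \xrightarrow{\ q^\beta_{n+1}\ } D_{n+1} \longrightarrow D_n \qquad (\beta<\alpha).
\]
There are at most $\mu^+$ of these, and so $q^\alpha_n$ is epimorphic.

Put $q = q^{\mu^+}_0$. We claim that if $G \in \G$ and $x \colon G \to D_0$ factors through $q$, then $x$ factors through $\lim D$. Suppose that it does not. The liftings of $x$ to the objects $D_n$ then form a tree with root $x$, with at most $\mu$ nodes, and with no infinite path. This tree has a rank function
\[
\rho(y) = \sup\{\rho(z)+1 \mid z \text{ is a child of } y\},
\]
whose values are less than $\mu^+$.

We show by induction on $\alpha$ that a node $y \colon G \to D_n$ which factors through $q^\alpha_n$ has $\rho(y) \geqslant \alpha$. For each $\beta<\alpha$, the projection $Q^\alpha_n \to Q^\beta_{n+1}$ provides a child of $y$ which factors through $q^\beta_{n+1}$. This child has rank at least $\beta$, so that $\rho(y)>\beta$, as required. In particular $\rho(x) \geqslant \mu^+$, a contradiction which proves the claim.

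Let $c$ be the cokernel of $\lim D \to D_0$. By the claim, $cq$ vanishes on every map from a member of $\G$, and so $cq = 0$. Since $q$ is epimorphic, $c = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(a)]
Put $D_0 = \prod_n A_n$. For $n \geqslant 0$, let $D_{n+1}$ be the subobject of $D_0 \times A_0 \times \dots \times A_n$ defined, in terms of generalised elements $(b,a_0,\dots,a_n)$, by the equations
\[
a_i - f(a_{i+1}) = b_i \qquad (i<n).
\]
The projection $D_1 \to D_0$ is split epimorphic. The projection $D_{n+2} \to D_{n+1}$ is the pullback of $f \colon A_{n+1} \to A_n$ along the map $(b,a_0,\dots,a_n) \mapsto a_n - b_n$, and so is epimorphic. Thus $D$ is Mittag-Leffler.

A map $G \to D_0$ with $G \in \G$ has at most $\mu^{n+1} = \mu$ liftings to $D_{n+1}$, and so $\lim D \to D_0$ is epimorphic by Proposition~\ref{rank}. But $\lim D \cong \prod_n A_n$, and under this isomorphism the projection to $D_0$ is $d$. Hence $\limone A = 0$.
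\end{proof}

Taken together, our two theorems limit what an embedding theorem for algebraically exact categories can achieve. An exact functor which preserves countable products also preserves Mittag-Leffler towers and $\limone$, and so we have:

\begin{Cor}
Let $\A$ and $K$ be as in Theorem~\ref{main}, and let $\C$ be a locally small abelian category with exact products and a set of generators. Every exact functor $\A \to \C$ which preserves countable products annihilates the non-zero object $\limone K$. In particular, no such functor is faithful.
\end{Cor}

The embeddings of~\cite{Garner} take values in categories of sheaves for which only products of bounded size are required to preserve epimorphisms. The corollary shows that, in the abelian setting, a bound of this kind cannot be avoided. We do not know whether a category as in Theorem~\ref{main} can also have enough injectives.

\begin{thebibliography}{99}

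\bibitem{ALR}
{\sc Ad\'amek, J., Lawvere, F.~W., and Rosick\'y, J.}
How algebraic is algebra?
{\em Theory Appl. Categ. 8\/} (2001), 253--283.

\bibitem{Garner}
{\sc Garner, R.}
A characterisation of algebraic exactness.
{\em J. Pure Appl. Algebra 217\/} (2013), 1421--1426.

\bibitem{Tohoku}
{\sc Grothendieck, A.}
Sur quelques points d'alg\`ebre homologique.
{\em T\^ohoku Math. J. (2) 9\/} (1957), 119--221.

\bibitem{Jech}
{\sc Jech, T.~J.}
{\em The Axiom of Choice}.
North-Holland, 1973.

\bibitem{KL}
{\sc Kelly, G.~M., and Lawvere, F.~W.}
On the complete lattice of essential localizations.
{\em Bull. Soc. Math. Belg. S\'er. A 41\/} (1989), 289--319.

\bibitem{MM}
{\sc Mac~Lane, S., and Moerdijk, I.}
{\em Sheaves in Geometry and Logic}.
Springer, 1992.

\bibitem{Makkai}
{\sc Makkai, M.}
A theorem on Barr-exact categories, with an infinitary generalization.
{\em Ann. Pure Appl. Logic 47\/} (1990), 225--268.

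\bibitem{Neeman}
{\sc Neeman, A.}
A counterexample to a 1961 ``theorem'' in homological algebra. With an appendix by P.~Deligne.
{\em Invent. Math. 148\/} (2002), 397--420.

\bibitem{Roos61}
{\sc Roos, J.-E.}
Sur les foncteurs d\'eriv\'es de $\varprojlim$. Applications.
{\em C. R. Acad. Sci. Paris 252\/} (1961), 3702--3704.

\bibitem{Roos06}
{\sc Roos, J.-E.}
Derived functors of inverse limits revisited.
{\em J. London Math. Soc. (2) 73\/} (2006), 65--83.

\bibitem{Scholze}
{\sc Scholze, P.}
{\em Lectures on Condensed Mathematics}.
Notes on joint work with D.~Clausen, University of Bonn, 2019.

\end{thebibliography}

\end{document}
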